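# Thermodynamics of interacting fiber bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The postulate that damage states maximize Shannon's entropy is known to be exact for fibers that break independently, and to hold to first order in the coupling for fibers that interact. It is examined here without approximation, for load transfer of any strength and any finite range. An explicit inequality is shown to guarantee that the damage distribution is exactly Boltzmannian, with an exponentially convergent many-body Hamiltonian, and that it is the unique entropy maximizer. The inequality holds at all couplings for uniform, exponential and broad Weibull disorder, and at small but finite coupling for any disorder. Where it holds, correlations decay exponentially and, for analytic disorder, the entropy is analytic in the strain. The postulate is nonetheless false in general. For Weibull strain thresholds in two or more dimensions, it holds for every load-transfer kernel at every strain if and only if the Weibull modulus is at most 2.

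## 1. INTRODUCTION

Bundles of parallel fibers with random strengths [1,2] are the standard testing ground for statistical theories of fracture [3]. Pride and Toussaint [4] showed that, when such a bundle is stretched between rigid supports, its damage states have the Boltzmann distribution obtained by maximizing Shannon's entropy. They interpreted the maximum of the entropy along the loading path as a phase transition, and postulated that entropy maximization applies equally to models with elastic interactions.

Between rigid supports at fixed strain, the fibers break independently. The strongest result known to us for interacting fibers is that of Toussaint and Pride [5]. They bounded the probability of a state from above and below, found that the bounds agree to first order in the coupling, and obtained an Ising model at that order. Exact recursions for the probabilities exist on finite networks [6], but they do not show whether a Hamiltonian survives the thermodynamic limit.

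Here the model of [5] is treated at arbitrary coupling. We prove the postulate, with the Hamiltonian that it actually requires, under a condition that includes the bundle of [4], weakly coupled bundles, and a large class of bundles with arbitrarily strong coupling. We then prove that it can fail for every choice of summable Hamiltonian. For Weibull disorder the two results meet at modulus 2.

Several tools are borrowed. The pointers of Section 3 are the triggering sets of Kempe, Kleinberg and Tardos [7], whose relation to alternating differences is discussed in [8,9]. The disjointness of traps underlies the cluster-popping algorithm [10,11], and the passage from positivity to convergence follows Shearer [12] and Scott and Sokal [13]. That a hidden phase transition can destroy a Hamiltonian is the mechanism of van Enter, Fernández and Sokal [14]. The closest example is the thinned Bernoulli field of Jahnel and Külske [15], which can be read as a damage model with two-valued thresholds. Our counterexample applies to smooth distributions and reaches the boundary of the positive result.

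## 2. THERMODYNAMICS

One fiber is placed at each site of $\mathbb Z^d$, and distances are measured in the maximum norm. The breaking energies $e_x$ are independent with cumulative distribution $P$, and $G=1-P$. If the strain is $\varepsilon$ and the set of broken fibers is $A$, breaking fiber $x$ releases the energy

$$
g_x(A)=\ell\Big[1+\sum_{y\in A}J(y-x)\Big],\qquad \ell=\varepsilon^2/2. \tag{1}
$$

The fiber breaks as soon as $e_x\le g_x(A)$. This is the rule of [5] with no smallness assumption. The kernel $J\ge0$ is even, has $J(0)=0$, and is supported on a set $N$ of $z$ sites within distance $R\ge1$ of the origin. The bundle of [4] is the case $J=0$, with $e_x$ equal to half the square of the strain threshold. We consider only loads with $G(g_0(N))>0$, so that no fiber is certain to break.

Since $g_x$ increases with $A$ and $\ell$, the state reached does not depend on the order of the breaks. It is the smallest set $D$ such that $e_x>g_x(D)$ for all $x\notin D$. It grows if some fibers are broken in advance and shrinks if some are held intact. Let $\mu$ be the law of $D$, and let $p_\Lambda$ be its law when only the fibers of a finite set $\Lambda$ may break.

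By a *Hamiltonian* we mean a translation-invariant family of interactions $\Phi_X$, each depending on the state in a finite set $X$, with

$$
\sum_{X\ni0}\max|\Phi_X|<\infty . \tag{2}
$$

A translation-invariant law $\nu$ then has a Shannon entropy $s(\nu)$ and an energy $u(\nu)$ per fiber. We say that *the postulate holds* at load $\ell$ if $\mu$ maximizes $s-u$ for some Hamiltonian. The temperature and any other Lagrange multipliers are absorbed into $\Phi$.

We use the variational principle [16, Ch. 15] in the following form. For partition functions $Z_\Lambda$ on growing cubes, $|\Lambda|^{-1}\ln Z_\Lambda$ has a limit independent of the boundary condition. This limit is the maximum of $s-u$. The maximum is attained, and the maximizers are exactly the translation-invariant Gibbs measures of $\Phi$.

For $T\subseteq N$, define

$$
\pi(T)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\,G\big(g_0(N\setminus S)\big),\qquad \theta=\sum_{T\subseteq N}|\pi(T)|. \tag{3}
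$$

Möbius inversion gives

$$
G(g_x(A))=\sum_{T:\,(x+T)\cap A=\emptyset}\pi(T), \tag{4}
$$

and in particular $\sum_T\pi(T)=G(\ell)$.

**Result 1.** *Suppose that $\theta<1$.*

*(a) For every finite $\Lambda$ and every $A\subseteq\Lambda$,*

$$
p_\Lambda(A)=\exp\Big[-\sum_{x\in\Lambda}h(A-x)\Big],\qquad
h(A)=-\mathbf 1[0\notin A]\ln G(g_0(A))+\sum_{r\ge1}\phi_r(A). \tag{5}
$$

*Here $\phi_r$ is independent of $\Lambda$, vanishes unless $0\in A$, depends only on the state within distance $rR$ of the origin, and satisfies $|\phi_r|\le3\theta^r$.*

*(b) One has $s(\mu)=\mu(h)$, while $s(\nu)<\nu(h)$ for every other translation-invariant $\nu$. Thus the postulate holds, and $\mu$ is the unique law of maximal entropy at its mean energy.*

*(c) The states of two fibers more than $2kR$ apart have covariance at most $2\theta^k$ in absolute value. If $G$ is analytic near the finitely many values of $g_0$, then $s(\mu)$ and all local averages are analytic in $\ell$.*

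Provided that $P(\ell)>0$, the condition $\theta<1$ holds in each of the following cases.

1. *Any disorder, weak coupling.* If $J$ is scaled toward zero, right-continuity of $G$ gives $\pi(T)\to0$ for $T\ne\emptyset$. Hence $\theta\to G(\ell)<1$.
2. *Any disorder and any coupling, with $G(\ell)<3^{-z}$.* Equation (3) gives $\theta\le3^zG(\ell)$.
3. *Any coupling, with $(-1)^kG^{(k)}\ge0$ for all $k$ on $[\ell,g_0(N)]$.* In this case
$$
\pi(T)=(-1)^{|T|}\int G^{(|T|)}\Big(g_0(N\setminus T)+\sum_{y\in T}a_y\Big)\prod_{y\in T}da_y\ \ge0,
$$
where $0\le a_y\le\ell J(y)$. Hence $\theta=G(\ell)$, whatever the kernel.

Case 3 includes $P(e)=e^m$ on $[0,1]$ and $P(e)=1-\exp(-e^m)$ for $0<m\le1$, with any scale. It therefore includes thresholds that are uniform or exponential, either in energy or in strain. The exponent $m=1$ cannot be exceeded.

**Result 2.** *Let $d\ge2$, and suppose that $P(e)\sim Ce^m$ as $e\downarrow0$, with $C>0$ and $m>1$. There is a finite-range kernel, with the full symmetry of the lattice, such that at every sufficiently small load $\mu$ is not a Gibbs measure for any Hamiltonian. At these loads the postulate fails.*

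## 3. FIBER BUNDLE MODEL

We now derive Eq. (5). Independently at each site $x$, declare the fiber to be a *seed* with weight $P(\ell)$, or let it *point* to all sites of $x+T$ with weight $\pi(T)$. The weights at a site sum to one, although some may be negative. The weight of an event is computed as a probability would be.

Let $\Lambda$ be finite. Suppose that a set $B$ outside $\Lambda$ is broken in advance and the other outside fibers are held intact. The final state in $\Lambda$ is $A$ precisely when $A$ breaks completely with only the help of $B$, and every other fiber of $\Lambda$ withstands the resulting load. These conditions involve different thresholds. So, as in [6],

$$
p^B_\Lambda(A)=W^B(A)\prod_{x\in\Lambda\setminus A}G(g_x(A\cup B)),\qquad W^B(A)=p^B_A(A). \tag{6}
$$

Compare this with the set of sites of $\Lambda$ from which a path of pointers through $\Lambda$ reaches a seed in $\Lambda$ or a site of $B$. That set equals $A$ precisely when every site of $A$ has such a path through $A$, and no site of $\Lambda\setminus A$ is a seed or points into $A\cup B$. By Eq. (4), its weights also obey Eq. (6). Equation (6) and normalization determine $W^B(\Lambda)$ by induction on $|\Lambda|$. *The pointer weights therefore equal the damage probabilities.* We write $W$ for $W^\emptyset$.

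A *trap* $\gamma$ in $A$ is a nonempty set $C\subseteq A$ of non-seeds, together with their pointer sets $T_x$, such that no pointer leads from $C$ to $A\setminus C$ and every site of $C$ can reach every other within $C$. Its weight is $w_\gamma=\prod_{x\in C}\pi(T_x)$.

A site in a trap cannot reach a seed. Conversely, if a site cannot reach a seed, a terminal strongly connected component of the set that it reaches is a trap. Two traps present in one configuration are disjoint, because each is the set reachable in $A$ from any of its sites. Inclusion–exclusion thus gives

$$
W(A)=\sum_{\text{families of disjoint traps}}\ \prod_\gamma(-w_\gamma). \tag{7}
$$

This is the partition function of a hard-core gas, whose formal Mayer series is

$$
-\ln W(A)=\sum_\Gamma a_\Gamma w^\Gamma,\qquad w^\Gamma=\prod_{\gamma\in\Gamma}w_\gamma . \tag{8}
$$

The sum is over multisets $\Gamma$ of traps with connected overlap graph. The coefficients depend only on the overlaps and multiplicities, and the alternating-sign property [13] states that $a_\Gamma\ge0$. Let $n_x(\Gamma)$ count the members of $\Gamma$ that contain $x$, and put $|\Gamma|=\sum_xn_x(\Gamma)$.

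To prove convergence, let $Q$ be the polynomial obtained from Eq. (7) by replacing $\pi(T_x)$ with $t_x|\pi(T_x)|$. For $0\le t_x<1/\theta$, it is the probability of having no trap in a genuine random pointer model, in which $x$ is a seed with probability $1-t_x\theta$. It follows that $Q>0$ and that $Q\ge(1-t_x\theta)\,Q|_{t_x=0}$. Since $Q$ is affine in $t_x$,

$$
-t_x\frac{\partial\ln Q}{\partial t_x}=\frac{Q|_{t_x=0}}{Q}-1\le\frac{t_x\theta}{1-t_x\theta}. \tag{9}
$$

With all $t_x=t$, the function $-\ln Q$ has nonnegative Taylor coefficients and no singularity on $[0,1/\theta)$. By Pringsheim's theorem its series converges for $|t|<1/\theta$. Taking $t=1$ shows that Eq. (8) converges absolutely and is a true identity.

Equation (9) now bounds $\sum_\Gamma n_xa_\Gamma|w^\Gamma|t^{|\Gamma|}$. Keeping only the terms with $|\Gamma|=r$ and choosing $t\theta=r/(r+1)$, we find

$$
\sum_{|\Gamma|=r}\frac{n_x(\Gamma)}{r}\,a_\Gamma|w^\Gamma|\le\Big(1+\frac1r\Big)^r\theta^r\le3\theta^r . \tag{10}
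$$

Define

$$
\phi_r(A)=\sum_{|\Gamma|=r}\frac{n_0(\Gamma)}{r}\,a_\Gamma w^\Gamma .
$$

A contributing $\Gamma$ covers a set $S\ni0$ of at most $r$ sites, connected by steps in $N$. Whether its members are traps in $A$ depends only on the state in $S\cup(S+N)$. Hence $\phi_r$ has the stated range, and is defined for infinite $A$ as well. Equations (6), (8) and (10) prove Result 1(a).

For $J=0$ one has $\phi_r=G(\ell)^r/r$ on broken sites, and the binomial law of [4] is recovered. For uniform breaking energies, $P(e)=e$, each fiber has at most one pointer. The matrix-tree theorem then gives $W(A)=\ell^{|A|}\det(1+\mathcal L_A)$, where $\mathcal L_A$ is the Laplacian of the graph on $A$ with edge weights $J$.

The Ising form of [5] does not persist beyond first order. Take a nearest-neighbor coupling $J$, and put $P_k=P(\ell+k\ell J)=1-G_k$, with $P_0>0$. In a nearest-neighbor Ising model, two broken fibers separated by an intact one do not interact. By Eq. (6) this requires $G_0G_2=G_1^2$. Straight rows of one, two and three broken fibers have

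$$
W_1=P_0,\quad W_2=P_0(2P_1-P_0),\quad W_3=P_0P_1^2+(P_1-P_0)W_2+(P_2-P_1)P_0^2 .
$$

The Ising form also requires $0=W_1W_3-W_2^2=P_0^2(P_0P_2-P_1^2)$. The two conditions give $\sqrt{P_0P_2}+\sqrt{G_0G_2}=1$, which by the Cauchy–Schwarz inequality forces $P_0=P_2$. So for strictly increasing $P$ the Ising form is exact only at $J=0$.

## 4. Average Properties

For finite $X$, let $f_X(A)=\mathbf 1[A\cap X=\emptyset]$. These functions span all local observables. Let $X_k$ be the set of sites within distance $kR$ of $X$. Let $D^-$ and $D^+$ be the final states in $X_k$ when the outside is held intact and broken, respectively. They depend only on the thresholds in $X_k$. On $X_k$ they bracket the final state of any larger bundle, finite or infinite.

Explore the pointers from $X$ within $X_k$, revealing one site at a time in a prescribed order. By Section 3, $\langle f_X(D^-)-f_X(D^+)\rangle$ is the total weight of the explorations that find no seed but do find a pointer leaving $X_k$. Unrevealed sites contribute a factor of one. Each such exploration reveals at least $k$ sites. Their absolute weights therefore sum to at most the probability, in the genuine pointer model with $t_x=1$, that the first $k$ revealed sites are non-seeds. Thus

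$$
0\le\langle f_X(D^-)-f_X(D^+)\rangle\le\theta^k . \tag{11}
$$

Letting $k\to\infty$ gives

$$
\mu(f_X)=\sum_{\text{finite seedless explorations from }X}\ \prod_{x\text{ revealed}}\pi(T_x). \tag{12}
$$

The absolute sum of this series is at most $1$. The terms with at least $k$ sites have absolute sum at most $\theta^k$.

For two fibers more than $2kR$ apart, the approximations $D^-$ are independent. Substituting them lowers both the mean of the product of the damage indicators and the product of their means, each by at most $2\theta^k$. This proves the covariance bound.

We turn to the entropy. The terms of Eq. (5) form a Hamiltonian with $u(\nu)=\nu(h)$, since $\sum_r(2rR+1)^d\theta^r<\infty$. Because $p_\Lambda$ is normalized, $\ln Z_\Lambda$ with intact boundary condition is of the order of the surface of $\Lambda$. The maximum of $s-u$ is therefore zero. Equation (5) also shows that, for any translation-invariant $\nu$ with marginals $\nu_\Lambda$,

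$$
\frac1{|\Lambda|}\sum_A\nu_\Lambda(A)\ln\frac{\nu_\Lambda(A)}{p_\Lambda(A)}\ \longrightarrow\ \nu(h)-s(\nu). \tag{13}
$$

We show that this limit is positive if $\nu\ne\mu$, by a concentration argument in the spirit of [17]. Choose $X$ and a sign $\sigma$ such that $\sigma[\nu(f_X)-\mu(f_X)]=2\delta>0$, and choose $k$ with $\theta^k\le\delta$. Away from the boundary of $\Lambda$, the observable $\sigma f_{X+x}$ of the final state is at most a variable $Y_x$. Here $Y_x=f_{X+x}(D^-)$ if $\sigma=1$ and $Y_x=-f_{X+x}(D^+)$ if $\sigma=-1$, with $D^\pm$ formed around $X+x$.

Each $Y_x$ takes values in an interval of length one, and by Eq. (11) its mean is at most $\sigma\mu(f_X)+\delta$. The lattice splits into a finite number $K$ of sublattices, on each of which the $Y_x$ are independent. The inequalities of Hölder and Hoeffding give, for $t>0$,

$$
\ln p_\Lambda\Big(\exp\, t\sigma\sum_xf_{X+x}\Big)\le|\Lambda|\big[t\sigma\mu(f_X)+t\delta+Kt^2/8+o(1)\big].
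$$

The relative entropy of $\nu_\Lambda$ with respect to $p_\Lambda$ is at least $\nu_\Lambda(F)-\ln p_\Lambda(\exp F)$ for every function $F$. The limit in Eq. (13) is thus at least $t\delta-Kt^2/8$, which is positive for small $t$. The maximum of $s-u$ is zero and is attained, so it is attained at $\mu$ alone. This proves Result 1(b).

## 5. Phase Transitions

### 5.1 The entropy maximum

Suppose that $\theta<1$ at $\ell_0$ and that $G$ is analytic near the values of $g_0$. The $\pi(T)$ then extend to a complex disk about $\ell_0$ on which $\theta\le\theta_1<1$. The bounds on the series in Eqs. (10) and (12) involve only $|\pi(T)|$, so they hold throughout the disk. Each $\mu(f_X)$ is therefore analytic there and bounded by one. This settles the local averages, and also the first term of $s(\mu)=\mu(h)$.

It remains to sum the functions $\psi_r(\ell)=\mu(\phi_r)$. The number of supports $S$ that contribute to $\phi_r$ is at most exponential in $r$. Each contributes a function of at most $(z+1)r$ sites that is bounded by $3$. Expanding these functions in the $f_X$ shows that $\psi_r$ is analytic, with $|\psi_r|\le C_1^r$ on the disk for some constant $C_1$.

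On the real diameter $\mu$ is a probability, so that $|\psi_r|\le3\theta_1^r$. The two-constants theorem [18], applied to each half-disk, gives

$$
|\psi_r(\ell)|\le(3\theta_1^r)^{\omega(\ell)}\,C_1^{\,r[1-\omega(\ell)]},
$$

where $\omega(\ell)$ is the harmonic measure of the diameter. Since $\omega\to1$ as $\ell\to\ell_0$, the series $\sum_r\psi_r$ converges uniformly near $\ell_0$. This completes the proof of Result 1.

For the distributions of case 3, therefore, no strength of interaction turns the entropy maximum of [4] into a singularity of the entropy. Nor can an Ising critical point be reached at positive strain.

### 5.2 The loss of the Hamiltonian

To prove Result 2 we construct large sets of fibers that can break completely in two macroscopically different ways. The shape of a remote boundary decides which way is taken, and this affects the probability of a fixed local change.

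We measure thresholds in units of $\ell/q$, with $q$ fixed below. The load on a fiber is then $q$ plus its couplings $qJ$ to broken fibers. The probability of a threshold at most $a$, divided by $P(\ell/q)$, tends to $a^m$ as $\ell\to0$. The local estimates below involve finitely many fibers and finitely many bounded intervals. Strict inequalities obtained with the limiting weight $a^m$ therefore hold at all small $\ell$.

**One-way transmission.** Although $J$ is even, it can imitate a directed network when $m>1$. A *unit* consists of one *hub* fiber and $n$ *spoke* fibers, each spoke being coupled to the hub with strength $n$. A *link* of strength $\kappa$ from one unit to another couples each spoke of the first to the hub of the second with strength $\kappa/n$.

Let $I$ be the total strength of the links entering a unit, and let $B_0$ bound the total strength leaving any unit. Put

$$
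q=n^{-1/m},\qquad b=B_0/n .
$$

Other units add at most $I$ to the load on the hub and at most $b$ to the load on a spoke. We distinguish two disjoint possibilities for the thresholds of a unit.

- In a *relay*, the hub threshold is in $(q,q+I]$ and all spoke thresholds are in $(q+b,n]$. No spoke breaks before the hub and all break after it, whatever the other units do.
- In a *source*, one spoke threshold is at most $q$, the others are in $(q+b,n]$, and the hub threshold is at most $n$. A source breaks completely by itself.

Divide the weights of a unit by $n^{mn}$ and let $n\to\infty$. Sources then have weight $1$. Relays with hub threshold at most $q+a$, where $0\le a\le I$, have weight $a^m$.

Call a unit *admissible* if it breaks completely when all other units are broken. Relays and sources are admissible. In an admissible unit every spoke threshold is at most $n+q+b$. If exactly $j$ of them are at most $q+b$, the hub threshold is at most $q+I+jn$. The admissible weight is therefore at most

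$$
\Big(1+\frac{q+b}{n}\Big)^{mn}\sum_{j\ge0}\frac{[n(q+b)^m]^j}{j!}\,\frac{(q+I+jn)^m}{n^{mj}}\ \longrightarrow\ I^m+1 . \tag{14}
$$

Here $n(q+b)^m=(1+B_0n^{1/m-1})^m\to1$ because $m>1$, and the terms with $j\ge2$ sum to $O(n^{-m})$. In the limit, relays and sources carry all of the admissible weight.

**Cells.** A *cell* $v\in\mathbb Z^2$ contains two *output* units $o_v^\pm$ and two binary trees of units $\mathcal T_v^\pm$, of depth $r$. For $\sigma=\pm$ the links are as follows.

- Each leaf of $\mathcal T_v^\sigma$ receives a link of strength $\lambda$ from each *input* $o_w^{-\sigma}$, where $w$ is $v$ or one of its four neighbors.
- Each other unit of the tree receives links of strength $\lambda$ from its two children.
- The root of $\mathcal T_v^\sigma$ sends a link of strength $\kappa$ to $o_v^\sigma$.

Let $A_L^\sigma$ consist of the cells in $[-L,L]^2$, with the tree $\mathcal T_v^\sigma$ omitted from each cell on the edge of the square. Links from absent units do not count in $I$. The sets $A_L^+$ and $A_L^-$ differ only at the edge, and exchanging the signs maps one onto the other.

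These couplings come from a single kernel. Number the fibers of a complete cell $a=1,\dots,F$, let $\xi=2^{F+2}$, and place fiber $a$ of cell $v$ at $\xi v+2^a\mathbf e_1\in\mathbb Z^d$. Write $K_{aa'}(0)$ for the couplings within a cell and $K_{aa'}(1)$ for those between adjacent cells. Both are symmetric in $a,a'$ and vanish for $a=a'$. For $u\in\mathbb Z^d$, set

$$
qJ\big(\xi u+(2^a-2^{a'})\mathbf e_j\big)=K_{aa'}(|u|_1)\qquad(a\ne a',\ \ |u|_1\le1,\ \ 1\le j\le d),
$$

and set $J=0$ elsewhere. A vector of this form, with any $u$, determines $u,j,a,a'$ uniquely. Hence $J$ is well defined, has the full lattice symmetry, and induces exactly the intended couplings.

**The two states of a cell.** The trees are amplifiers of the kind used by Valiant [19]. In a tree of relays, call a leaf with $k\le5$ inputs *tight* if its hub threshold exceeds $q+(k-1)\lambda$. Call another unit tight if both children are tight, or if one child is tight and its own hub threshold exceeds $q+\lambda$. The tree is tight if its root is.

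So long as one input is wholly intact, no fiber of a tight unit can be the first such fiber to break. *A relay output fed by a tight tree must therefore wait for all the inputs of that tree.*

In the limit $n\to\infty$, the probability $u_j$ that a relay at height $j$ is not tight obeys

$$
u_0\le(4/5)^m,\qquad u_{j+1}=u_j\big[u_j+2^{1-m}(1-u_j)\big].
$$

Since $m>1$, the bracket is below one and decreases with $j$. Hence $u_r\to0$.

Say that cell $v$ is in *state $\sigma$* if $o_v^\sigma$ is a source, all its other units are relays, and $\mathcal T_v^{-\sigma}$ is tight. The two states are equally likely in a complete cell. An edge cell of $A_L^+$ cannot be in state $-$, since its unit $o_v^+$ has $I=0$. Call a cell *faulty* if it is in neither state but breaks completely when all other cells are broken.

Faulty cells can be made rare. All their units are admissible, so Eq. (14) applies. Divide the weights of a cell by the product of $I^m$ over its tree units, and let $n\to\infty$ and then $\lambda\to\infty$. All tree units are then relays, and state $+$ in $A_L^+$ has weight $\kappa^m(1-u_r)$. Two relay outputs with two tight trees would wait for each other forever. So a faulty cell has either two source outputs, or a relay output whose tree is not tight. Its weight is at most

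$$
1+2u_r(\kappa^m+\kappa^{2m}).
$$

Given $\eta>0$, we choose $\kappa$, $r$, $\lambda$ and $n$ large, in that order. At all small $\ell$, every cell of $A_L^+$ then satisfies

$$
\Pr(\text{faulty})\le\eta\,\alpha_v,\qquad \Pr(\text{state }-)\le\alpha_v,\qquad\text{where }\alpha_v=\Pr(\text{state }+). \tag{15}
$$

This is uniform in $L$, because only finitely many kinds of cell occur. By Eq. (14) we may also require that a unit with $I=0$ is at most twice as likely to be admissible as to be a source.

**Long-range order.** Condition on the complete breaking of $A_L^+$. Every cell is then in one of the two states or is faulty. Adjacent cells $v,w$ cannot be in states $+$ and $-$, since $o_v^-$ and $o_w^+$ would wait for each other. This is the exclusion rule of the lattice Widom–Rowlinson model [20]. We give the Peierls argument, because faulty cells introduce further, nonlocal constraints.

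Regard the cells outside the square as empty and in state $+$, with $\alpha_v=1$. Call a cell *$\sigma$-correct* if the whole $3\times3$ block centered on it is in state $\sigma$. A *contour* $M$ is a connected component of the cells that are correct for neither sign, with diagonal steps allowed. The block of each cell of $M$ contains a faulty cell, which itself belongs to $M$. So $M$ contains at least $|M|/9$ faulty cells.

We use two standard geometric facts [21, Ch. 7 and App. B].

- In each component $H$ of the complement of $M$, the cells that touch $M$ form a connected set. They are therefore correct with a common sign $\sigma_H$, and every cell of $H$ within distance 2 of $M$ is in state $\sigma_H$.
- If the origin is not $+$-correct, some contour with exterior sign $+$ contains or surrounds it.

Let $\mathcal E_H^\sigma$ be the event that the cells of $H$ within distance 2 of $M$ are in state $\sigma$, and that $H$ breaks completely when $M$ is broken in advance. It depends only on the thresholds in $H$. By Eq. (15), the unconditional probability that $A_L^+$ breaks and has $M$ as a contour with given signs is at most

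$$
3^{|M|}\eta^{|M|/9}\prod_{v\in M}\alpha_v\prod_H\Pr(\mathcal E_H^{\sigma_H}).
$$

A bounded component with sign $-$ lies in $[-L+2,L-2]^2$, because its boundary cells are $-$-correct. Its cells and their neighbors are thus complete, and symmetry gives $\Pr(\mathcal E_H^-)=\Pr(\mathcal E_H^+)$.

Now suppose instead that all of $M$ is in state $+$ and that every $\mathcal E_H^+$ occurs. The sources $o^+$ within distance 2 of $M$ break. Then $\mathcal T^-$ and $o^-$ break within distance 1 of $M$, and then $\mathcal T^+$ breaks on $M$. So $M$ breaks completely, and so does every $H$. Consequently

$$
W(A_L^+)\ge\prod_{v\in M}\alpha_v\prod_H\Pr(\mathcal E_H^+).
$$

There are at most $|M|$ bounded components. The conditional probability that $M$ is a contour with exterior sign $+$ is therefore at most $(6\eta^{1/9})^{|M|}$. The number of connected sets of a given size that contain or surround the origin grows at most exponentially. For a small absolute constant $\eta$, and by symmetry for both signs,

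$$
\Pr\big(\text{the origin is }\sigma\text{-correct}\ \big|\ A_L^\sigma\text{ breaks completely}\big)\ge9/10 . \tag{16}
$$

**A local probe.** Take $L\ge2$ and write $A=A_L^\sigma$, $\mathcal T=\mathcal T_0^+$ and $o=o_0^+$. Let $p_o$ be the probability that $o$ is a source, and $p_{\mathcal T}$ the probability that all units of $\mathcal T$ are relays. Neither depends on $L$ or $\sigma$. Let $V>0$ be the probability that the rest of $A$ breaks when $o$ is broken in advance and $\mathcal T$ is held intact. These three events are independent, and

$$
\begin{gathered}
p_oV\le W(A\setminus\mathcal T)\le2p_oV,\\
\Pr(A\text{ breaks, the origin is }{+}\text{-correct})\le p_o\,p_{\mathcal T}V\le\Pr(A\text{ breaks, }o\text{ is a source}).
\end{gathered}\tag{17}
$$

For the first line, note that $o$ has $I=0$ in $A\setminus\mathcal T$. It breaks if it is a source, and only if it is admissible. The last inequality holds because a tree of relays breaks once all its inputs have broken.

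For the remaining inequality, $\mathcal T$ touches only the hub of $o$ and the spokes of five units $o_w^-$. If the origin is $+$-correct, these five units are relays, and their spokes are insensitive to the load from $\mathcal T$. Once $o$ is broken, the rest of $A$ can therefore break in its original order without $\mathcal T$.

By Eqs. (16) and (17), $W(A)\le\frac{10}{9}p_op_{\mathcal T}V$ for $\sigma=+$. For $\sigma=-$ we get $W(A)\ge10\,p_op_{\mathcal T}V$, because $o$ is not a source in state $-$. Hence

$$
\frac{W(A_L^+\setminus\mathcal T)}{W(A_L^+)}\ge\frac{9}{10\,p_{\mathcal T}},\qquad
\frac{W(A_L^-\setminus\mathcal T)}{W(A_L^-)}\le\frac{1}{5\,p_{\mathcal T}} . \tag{18}
$$

Finally we pass to the infinite bundle. Take a cube $\Delta$ whose complement is more than $2R$ from $A$, and let $\Delta'$ consist of its sites more than $R$ from the complement. For $A'\subseteq A$, the argument for Eq. (6) gives

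$$
\mu(D\cap\Delta=A')=c_\Delta\,W(A')\prod_{x\in\Delta'\setminus A'}G(g_x(A')).
$$

Here $c_\Delta>0$ is the probability that $\Delta\setminus\Delta'$ withstands the damage that forms outside $\Delta$ when $\Delta$ is held intact. It does not depend on $A'$. Define

$$
\rho_L^\sigma=\frac{\mu(D\cap\Delta=A_L^\sigma\setminus\mathcal T)}{\mu(D\cap\Delta=A_L^\sigma)} .
$$

The factors $G$ that survive in this ratio depend only on the state within $2R$ of $\mathcal T$. For large $L$ they are the same for both signs, so Eq. (18) gives $\rho_L^+/\rho_L^-\ge9/2$.

If $\mu$ were a Gibbs measure, $\rho_L^\sigma$ would be an average of

$$
\exp\sum_{X\cap\mathcal T\ne\emptyset}\big[\Phi_X(D)-\Phi_X(D\setminus\mathcal T)\big]
$$

over states with $D\cap\Delta=A_L^\sigma$. As $L\to\infty$, all these states, for both signs, agree on arbitrarily large neighborhoods of $\mathcal T$. Condition (2) would then force $\rho_L^+/\rho_L^-\to1$. This contradiction, together with the variational principle, proves Result 2.

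## 6. Summary and Conclusions

Entropy maximization has been shown to be exact for interacting fiber bundles whenever $\theta<1$. This contains the result of [4] as the case $J=0$. For finite-range kernels it replaces the first-order result of [5] by a convergent expansion, which for completely monotone $G$ is valid at any coupling. The Hamiltonian is in general the many-body function of Eq. (5), and it has not been identified with the mechanical work.

The unrestricted postulate has been shown to be false. A Weibull distribution of strain thresholds with modulus $2m$ corresponds to $P(e)=1-\exp(-e^m)$, up to scale. Results 1 and 2 therefore give a sharp statement for $d\ge2$: *the postulate holds for every finite-range kernel at every positive strain if and only if the Weibull modulus is at most 2.* For a larger modulus and the kernel of Section 5.2, it fails at small strain and holds again, by case 2, once $\ell^m>z\ln3$. The same bundle thus passes from a non-Gibbsian to a Gibbsian regime as it is stretched.

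The kernel of Result 2 is specially constructed, and the states that expose the failure are rare. We have not determined whether nearest-neighbor load sharing fails in the same way at large Weibull modulus. Kernels of infinite range also remain to be treated.
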